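\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Self-seeding and period of the sequential superfluorescent scattering from a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum model of the collective atomic recoil laser (CARL) in the superradiant limit, keeping the whole ladder of momentum levels. The two-level Maxwell-Bloch reduction describes a single $\pi$ pulse, but cannot start the next one. We prove that sequential scattering does occur, for any prescribed number of steps, and we find its period. Let $G\ll1$ be the gain in units of the recoil frequency. Each pulse leaves in the next level a seed $(\Theta/G)e^{-\pi/G}$, which is absent at every order of perturbation theory. When the input field is weak enough, consecutive pulses are separated by $\pi/G+\ln(G/\Theta)+o(1)$ superfluorescence times, independently of the input. The constant $\Theta$ is given by an explicit recursion and is proved to be nonzero. We also find the input strength above which this law fails.
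\end{abstract}

\maketitle

A Bose-Einstein condensate illuminated by a far-detuned laser can scatter light collectively, and its atoms then recoil into a regular pattern of momentum states \cite{MIT}. The effect has been described by quantum versions \cite{Moore,PGB} of the collective atomic recoil laser (CARL) \cite{CARL}. In particular, Piovella, Gatelli and Bonifacio \cite{PGB} found that the quantum CARL equations reduce to two-level Maxwell-Bloch equations when the gain is smaller than the recoil frequency. For large radiation losses they obtained numerically a sequence of superfluorescent (SF) pulses, each moving the condensate by one level. Their expression for the delay of a pulse contains the initial polarization of the transition. For every pulse after the first, the two-level equations leave this quantity undetermined.

The quantum regime has since been studied in detail \cite{Robb}. In the lossless case, the first corrections to the two-level dynamics have been obtained by averaging \cite{Kling}. The work closest to ours is that of Zobay and Nikolopoulos \cite{Zobay}, on a model with two end-fire modes. They explained qualitatively that off-resonant Bragg scattering seeds the empty levels, and noticed that the steps in their simulations are regular in time. They also asked how this seed compares with spontaneous scattering. Nonadiabatic losses have been calculated for prescribed Bragg pulses \cite{Bragg}. In CARL, however, the off-resonant levels act back on the pulse. To our knowledge, there is neither a proof of the sequential scattering nor a formula for its period.

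In this paper we give both. Our basic result is that, in the variables of Ref.~\cite{PGB}, the interval between pulses is
\begin{equation}
\Delta\tau=\frac{2\kappa}{\rho}\left[\frac{2\pi\kappa}{\rho^2}+\ln\frac{\rho^2}{2\kappa\Theta}+o(1)\right]
\label{main}
\end{equation}
in the superradiant quantum limit specified below. Here $\rho$ is the CARL parameter, $\kappa$ is the scaled loss rate and $\Theta$ is a positive number. The proof adapts known ideas: the role of complex-time singularities in nonadiabatic transitions \cite{Dykhne}, the inner equation and the late terms of its series in the theory of separatrix splitting \cite{split}, and the tracking of an orbit along a chain of saddles \cite{chain}. In splitting problems the analogue of $\Theta$ usually has to be shown to be nonzero by computer \cite{Stokes}. Here this is done by hand.

We start from the equations of Ref.~\cite{PGB}, written for the amplitude $c_n$ of an atom that has recoiled $n$ times:
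\begin{eqnarray}
\dot c_n&=&-in^2c_n+{\cal A}^*c_{n-1}-{\cal A}c_{n+1},\label{c}\\
\dot{\cal A}&=&K(GB-{\cal A})+i\rho\delta{\cal A},\qquad B=\sum_n c_nc_{n+1}^* .\label{A}
\end{eqnarray}
The time $t=\tau/\rho$ is in units of the inverse recoil frequency, $\delta$ is the detuning, and ${\cal A}=\rho^2Ae^{i\delta\tau}/2$, where $A$ is the field of Ref.~\cite{PGB}. The parameters are $K=\rho\kappa$ and $G=\rho^2/2\kappa$. The quantum regime $\rho<\sqrt{2\kappa}$ is thus $G<1$, and the SF time is $1/G$. Initially $c_n=\delta_{n0}$ and ${\cal A}=K\eta$, where $\eta=\rho A(0)/2\kappa>0$.

The superradiant limit is $K\to\infty$ at fixed $G$, $\eta$ and $\rho\delta$. To take it, write ${\cal A}=K\eta e^{-(K-i\rho\delta)t}+{\cal A}_1$, with $|{\cal A}_1|\le G$. The quantity $(\sum n^2|c_n|^2)^{1/2}$ grows at a rate at most $2|{\cal A}|$. Hence $\dot B=i\sum(2n+1)c_nc^*_{n+1}$ is bounded on bounded intervals, uniformly in $K$, and there $\int|{\cal A}_1-GB|dt=O(1/K)$. The first term of ${\cal A}$ becomes an instantaneous kick. By Gronwall's inequality, $c(t)$ converges uniformly on compact subsets of $t>0$ to the solution of
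\begin{equation}
\dot c_n=-in^2c_n+G\,(B^*c_{n-1}-Bc_{n+1}),\qquad c_n(0)=J_n(2\eta),
\label{SR}
\end{equation}
where $J_n$ is a Bessel function.

We can now state the result. Let $t_j$ be the first time at which $|c_j|^2=1/2$ in Eq.~(\ref{SR}), and put
\begin{equation}
\sigma=\frac{\Theta}{G}\,e^{-\pi/G},\qquad \Theta=2\pi\lim_{k\to\infty}\frac{2^kb_k}{k!},
\label{sigma}
\end{equation}
where the rational numbers $b_k$ are defined by Eqs.~(\ref{h})--(\ref{reca}) below.

{\it The limit $\Theta$ exists and is positive. Fix any number $j_0$ of pulses, and let $G\to0$ with $\eta^2/\sigma\to0$. Then $t_1<\dots<t_{j_0}$ are finite, and
\begin{equation}
G(t_{j+1}-t_j)=\ln\frac1\sigma+o(1)=\frac{\pi}{G}+\ln\frac G\Theta+o(1),\qquad 1\le j<j_0 .
\label{period}
\end{equation}
Uniformly for $0\le t\le t_{j_0}$ and $1\le j\le j_0$,
\begin{equation}
|B|=\frac12\sum_{l=1}^{j_0}{\rm sech}\,G(t-t_l)+o(1),\qquad
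\sum_{n\ge j}|c_n|^2=\frac{1+\tanh G(t-t_j)}{2}+o(1).
\label{shape}
\end{equation}
If instead $G\to0$ and $\eta\to0$ with $\eta^2/\sigma\to\infty$, then}
\begin{equation}
G(t_2-t_1)=\ln(2/\eta^2)+o(1).
\label{strong}
\end{equation}

Equation (\ref{period}) is Eq.~(\ref{main}), and Eq.~(\ref{strong}) shows that the threshold $\eta^2\sim\sigma$ is sharp. The crossings that define the $t_j$ are transversal. Hence all these statements also hold for Eqs.~(\ref{c}) and (\ref{A}), provided $K$ exceeds a value that depends on $G$, $\eta$, $\rho\delta$ and $j_0$.

The proof has seven steps. The first four calculate the seed left by one pulse, the fifth shows that $\Theta>0$, and the last two follow the seed from pulse to pulse. The letter $C$ denotes constants independent of $G$ and $\eta$.

The first step is to remove the fast oscillations. The nonlinear term of Eq.~(\ref{SR}) commutes with the rotations $c_n\to e^{i(\phi_0+n\phi)}c_n$. Taking $\phi=t$, we may replace $n^2$ by $E_n=n(n-1)$. For the same reason, the shift $n\to n+1$ is a symmetry up to a time-dependent rotation. In order to use complex times, we treat $d_n=c_n^*$ as an independent variable and put $U=\sqrt G\,(c,d)\in\ell^2\oplus\ell^2$. From now on $c_n,d_n$ denote the components of whichever vector is being discussed, and $p_n=c_nd_n$. The equation $\dot U=LU+F(U)$ contains no parameter:
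\begin{equation}
\dot c_n=-iE_nc_n+\alpha c_{n-1}-\beta c_{n+1},\qquad
\dot d_n=iE_nd_n+\beta d_{n-1}-\alpha d_{n+1},
\label{U}
\end{equation}
with $\alpha=\sum d_nc_{n+1}$ and $\beta=\sum c_nd_{n+1}$. If $U(t)$ is a solution, so are ${\cal R}U(-t)$ and $\Pi U(t)$, where
\begin{equation}
{\cal R}:(c_n,d_n)\mapsto(d_{1-n},c_{1-n}),\qquad
\Pi:(c_n,d_n)\mapsto-i(-1)^n(c_{1-n},d_{1-n}).
\end{equation}

The free evolution $e^{tL}$ is unitary and has period $\pi$. For a homogeneous polynomial field $P$, let $P_t(U)=e^{-tL}P(e^{tL}U)$, let $\bar P$ be its time average, and put $Q=-\pi^{-1}\int_0^\pi t\,(P_t-\bar P)\,dt$. Since $\partial_tQ_t=\bar P-P_t$, the change of variable $U\to U+Q(U)$ replaces $P$ by $\bar P$, up to terms of higher degree. We apply it first to $F$, with $\bar F=N_3$. We then apply it to the resulting quintic term $Q'F-N_3'Q$, where the prime denotes the derivative of a map. This gives a variable $V=U+O(\|U\|^3)$, holomorphic in a fixed ball and respecting all the above symmetries, for which
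\begin{equation}
\dot V=LV+N_3(V)+N_5(V)+O(\|V\|^7).
\label{NF}
\end{equation}
The field $N_3$ multiplies both $c_n$ and $d_n$ by $p_{n-1}-p_{n+1}$. We need two further properties.

(a) {\it The states supported on two or three consecutive levels are invariant under $N_5$, which changes no $p_n$ on them.} Indeed, $N_5$ commutes with the rotations and with $e^{tL}$. In a monomial in the levels $-1,0,1$ that drives $c_n$, the power of $c$ must therefore exceed that of $d$ by $n(n-1)/2$, $1-n^2$ and $n(n+1)/2$, respectively. For $|n|\ge2$ this requires degree at least seven. For $|n|\le1$ the monomial is $c_n$ times a product of populations. Its coefficient is imaginary, because $F$ has real coefficients and the first $Q$ has imaginary ones. The coefficient in the equation for $d_n$ is the complex conjugate, and the claim follows.

(b) {\it All the nonlinear terms of Eq.~(\ref{NF}) vanish on states in which no two adjacent levels are occupied.} These states are preserved by $e^{tL}$, and $F$ vanishes on them. They are therefore fixed by both changes of variable and evolve freely.

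Keeping only $N_3$, we recover the SF pulse $Z(t)$ of Ref.~\cite{PGB}:
\begin{equation}
c_0=d_0=Z_0=\sqrt G\,(1+e^{2Gt})^{-1/2},\qquad c_1=d_1=Z_1=e^{Gt}Z_0 .
\label{Z}
\end{equation}
The linearization $N_3'(Z)$ does not couple the levels $0,1$ with the others. It multiplies level $2$ by $Z_1^2=-\dot Z_0/Z_0$ and level $-1$ by $-Z_0^2=-\dot Z_1/Z_1$, and it vanishes on the remaining levels. Note that $E_n=0$ only for $n=0,1$. Thus no averaged term, of any order, can seed level $2$ from these two levels.

In the variables $u=Gt$ and $v=V/\sqrt G$, Eq.~(\ref{NF}) reads
\begin{equation}
\frac{dv}{du}=G^{-1}Lv+H(v),\qquad H=N_3+GN_5+O(G^2).
\label{slow}
\end{equation}
We write $z=Z/\sqrt G$, and call Eq.~(\ref{slow}) without its $O(G^2)$ term the truncated equation. At the equilibrium $|0\rangle$, where all atoms are in level $0$, the operator $G^{-1}L+N_3'$ is diagonal. Its real part is $\pm1$ on the levels $\pm1$ and zero elsewhere. The remaining terms have a small Lipschitz constant near $|0\rangle$. The Lyapunov-Perron theorem \cite{ChowLu} then states that the nearby solutions which approach $|0\rangle$ faster than $e^{-|u|/2}$, as $u\to-\infty$ or $u\to+\infty$, form holomorphic graphs over level $1$ or level $-1$. These are the unstable and stable manifolds. The contraction that constructs them uses only the real parts just listed. Hence their size is independent of $G$, and they depend on $H$ in a Lipschitz way.

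Up to rotations and time translations, there is one physical orbit $V^-(t)$ on the unstable manifold. By (a), the corresponding truncated orbit stays in the levels $0,1$, has exactly the populations $z_0^2,z_1^2$, and has phases that vary at a rate $O(G)$. On bounded intervals of $u$, the orbit $v^-=V^-/\sqrt G$ is within $O(G^2)$ of it. We choose the origin of time and the rotation so that $c_0=c_1>0$ at $t=0$. The reversed solution
\[
V^+(t)={\cal R}V^-(-t)
\]
ends exactly in level $1$, and so emits no further pulse. The seed that we seek is the difference $\Delta=V^--V^+$. By our choice, its components in the levels $0,1$ vanish at $t=0$.

The second step is to continue $V^-$ toward the singularities $\pm t_*=\pm i\pi/2G$ of the pulse. Let $r$ be the distance from $t$ to the nearer of these points. Let ${\cal D}$ be the rectangle $-\ell/G\le{\rm Re}\,t\le1$, $|{\rm Im}\,t|\le\pi/G$, with the two regions ${\rm Re}\,t>-R$, $|{\rm Im}(t\mp t_*)|<R$ removed. Here $\ell$ and $R$ are large constants. In ${\cal D}$ we have $R\le r\le C/G$, and both $|Z_0|^2$ and $|Z_1|^2$ lie between $1/Cr$ and $C/r$. We claim that $V^-$ is holomorphic in ${\cal D}$ and that
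\begin{equation}
V^-=Z+O(r^{-3/2}),\qquad p_j=Z_j^2+O(r^{-3})\quad(j=0,1),
\label{outer}
\end{equation}
with constants independent of $R$.

Let $w$ be the part of $V^-$ outside the levels $0,1$, and let $\varphi_j=\frac12\ln(c_j/d_j)$. The motion on the local unstable manifold is a holomorphic differential equation for $(c_1,d_1)$, and it contains no fast term because $E_1=0$. For large $\ell$ it defines $V^-$ near the left edge of ${\cal D}$. Comparison with the truncated orbit gives there
\[
w=O(G^{5/2}),\qquad p_j=Z_j^2+O(G^3),\qquad \varphi_j=O(G).
\]
From this edge we integrate along horizontal lines, which preserves holomorphy and on which the free evolution is unitary. The integral of $r^{-k}$ along such a line, up to a given point, is at most $Cr^{1-k}$ for $k>1$.

As long as $\|V^--Z\|\le r^{-5/4}$, property (a) gives
\[
\dot w=[L+N_3'(Z)]w+O(r^{-7/4}\|w\|)+O(r^{-7/2}).
\]
The amplification factors $Z_j(t')/Z_j(t)$ are bounded when $t'$ lies to the left of $t$. Therefore $w=O(r^{-5/2})$. Using (a) again,
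\[
\dot p_0=-2p_0p_1+O(r^{-4}),\qquad \dot p_1=2p_0p_1+O(r^{-4}),\qquad \dot\varphi_j=O(r^{-2}).
\]
Thus $p_0+p_1=G+O(r^{-3})$ and $\varphi_j=O(1/r)$. The function $q=1/p_1$ obeys $\dot q=2-2Gq+O(r^{-2})$, and $Z_1^{-2}$ obeys the same equation without the error. Hence $q=Z_1^{-2}+O(1/r)$. These estimates give Eq.~(\ref{outer}). For large $R$ they improve the assumed bound, which therefore holds throughout ${\cal D}$.

The third step is to let $G\to0$ at fixed $s=t-t_*$. On compact sets of $s$, the vector $V^-$ is bounded, and so is its derivative by Cauchy's estimate. Then $LV^-$ is bounded by Eq.~(\ref{NF}). Since $E_n\to\infty$, the values of $V^-$ lie in a compact set. Thus every sequence $G\to0$ has a subsequence along which $V^-(t_*+s)$ converges locally uniformly to a solution $W(s)$ of Eq.~(\ref{NF}). This solution is holomorphic for ${\rm Re}\,s<1$, $|s|>3R/2$, and satisfies
\begin{equation}
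W=(-2s)^{-1/2}w_0+O(|s|^{-3/2}),\qquad p_1=\frac1{2s}+O(|s|^{-3}),\qquad p_0=-\frac1{2s}+O(|s|^{-3}).
\label{inner}
\end{equation}
Here $w_0$ has components $c_0=d_0=1$ and $c_1=d_1=i$.

These conditions determine $W$. On the negative real axis, the difference $\xi$ of two such solutions is $O(|s|^{-3/2})$ and obeys
\[
\dot\xi=[L+\Lambda/s+O(s^{-2})]\xi,\qquad \Lambda=-N_3'(w_0)/2.
\]
The operator $\Lambda$ commutes with $L$ and is diagonalizable. In the levels $0,1$ its eigenvalues are $-3/2$ (along $w_0$), $-1/2$ (along the two rotations) and $1/2$ (because the trace is $-2$). On the other levels they are $1/2$ or $0$. Variation of constants from $-\infty$ gives $\xi={\rm const}\cdot|s|^{-3/2}w_0+O(|s|^{-5/2})$. The constant is zero, since otherwise $p_1$ would change at order $s^{-2}$. The same formula then bounds $\sup_{s'\le s}|s'|^{3/2}\|\xi(s')\|$ by $C/|s|$ times itself, so that $\xi=0$.

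Uniqueness has three consequences. The whole family $V^-(t_*+s)$ converges to $W$. We have $\Pi W=W$. Finally, the same argument at $-t_*$ gives $V^-(-t_*+s)\to\Gamma W(s)$, where $\Gamma$ multiplies level $n$ by $(-1)^n$. In particular,
\[
V^+(t_*+s)\to W^+(s)={\cal R}\Gamma W(-s).
\]

The fourth step is to carry the difference $\Delta$ from the singularity to the real axis. Put $t=i\theta$, with $r=\pi/2G-|\theta|\ge R$. By Eq.~(\ref{outer}),
\begin{equation}
\frac{d\Delta}{d\theta}=i[L+N_3'(Z)]\Delta+O(r^{-2}\|\Delta\|).
\label{diff}
\end{equation}
Let $\Omega=r^{1/2}e^{-2r}$, and let $S$ be the maximum of $\|\Delta\|/\Omega$ on this segment. We write $C_R$ for constants that may depend on $R$, and treat three groups of components.

For the levels $0,1$ we integrate from $\theta=0$, where $\Delta$ vanishes in these levels. The propagator from $r'$ to $r<r'$ is at most $(r'/r)^C$. These components are therefore bounded by $CSr^{-2}\Omega$.

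For the $c_n$ with $E_n\ge6$ we integrate downward from the upper end. The propagator is at most $e^{-6|\theta-\theta'|}$. The norm of this group is therefore bounded by $(C_R+CS)r^{-2}\Omega$.

For $c_2$ we introduce $I(\theta)=e^{\pi/G-2\theta}Z_0\,\Delta c_2$. Equation (\ref{diff}) gives
\begin{equation}
\left|\frac{dI}{d\theta}\right|\le CSr^{-2}e^{2|\theta|-2\theta},\qquad
\frac{|\Delta c_2|}{\Omega}\le C|I|e^{2\theta-2|\theta|}.
\label{I}
\end{equation}
For $\theta\ge0$ this yields $|I|\le C_R+CS/R$. For $\theta<0$ it yields $|\Delta c_2|/\Omega\le C|I(0)|e^{-4|\theta|}+CSr^{-2}$. The component $c_{-1}$ is treated in the same way, with $Z_1$ in place of $Z_0$.

The components $d_n$ follow from $\Delta(-t)=-{\cal R}\Delta(t)$. Altogether $S\le C_R+CS/R$. We fix $R$ large, and conclude that $S$ is bounded independently of $G$.

Now Eq.~(\ref{I}) gives $|I(\theta)-I(0)|\le C/r$ for $\theta\ge0$. At fixed $r$, the third step shows that $I(\theta)$ converges as $G\to0$. Since $r$ is arbitrary, $I(0)$ converges to a complex number $\tilde\Theta$. We define $\Theta=|\tilde\Theta|$, and verify Eq.~(\ref{sigma}) below. At the center of the pulse we have obtained
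\begin{equation}
\|v^--v^+\|=O(G^{-1}e^{-\pi/G}),\qquad
z_0\,(v^--v^+)_{n\ge2}=G^{-1}e^{-\pi/G}\,[\tilde\Theta\,|2\rangle+o(1)].
\label{splitting}
\end{equation}
Letting $G\to0$ in the same estimates, we find that at $s=-ir$ the difference $W-W^+$ is $O(\Omega)$, its components $d_n$ are $O(r^{-2}\Omega)$, and
\begin{equation}
(W-W^+)_{c_2}=(2ir)^{1/2}e^{-2r}\,[\tilde\Theta+O(1/r)].
\label{jump}
\end{equation}

The fifth step is to calculate $\Theta$ and to show that it is not zero. We transform $W$ and $W^+$ back to the variable $U$, which changes their difference by $O(\Omega/r)$. We multiply them by $(-2s)^{1/2}$ and $i(2s)^{1/2}$, respectively, and call the results $Y^-$ and $Y^+$. Both tend to $w_0$ at infinity. They are related by $Y^+(s)={\cal J}Y^-(-s)$, where ${\cal J}=i{\cal R}\Gamma$ and ${\cal J}^2=1$. Their difference $\delta Y=Y^--Y^+$ therefore satisfies $\delta Y(ir)=-{\cal J}\delta Y(-ir)$. Since ${\cal J}$ exchanges the $c$ and $d$ components,
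\[
\delta Y_{c_2}(-ir)=2ir\tilde\Theta e^{-2r}+O(e^{-2r}),\qquad \delta Y_{c_2}(ir)=O(e^{-2r}).
\]

Consider, for $|s|>2R$, the function equal to $Y^--w_0$ in the left half-plane and to $Y^+-w_0$ in the right one. Cauchy's formula expresses it as an integral over $|s|=2R$ plus the Cauchy integrals of $\delta Y$ over the two imaginary rays. Expanding the kernel shows that $Y^-$ and $Y^+$ have the same asymptotic series in $1/s$. Its $k$th coefficient is the sum over the two rays of $\pm(2\pi i)^{-1}\int\delta Y\,s^{k-1}ds$, plus $O((2R)^k)$. Hence the $k$th coefficient of the component $c_2$ has modulus
\begin{equation}
\frac{\Theta}{2\pi}\,\frac{k!}{2^k}+O\!\left(\frac{(k-1)!}{2^k}\right).
\label{late}
\end{equation}

We put $\chi=is$ and write the component $c_n$ of this series as $i^{2-n}\psi_n(\chi)$, with $\psi_n=\sum_k\psi_{n,k}\chi^{-k}$. Let $\tilde\psi_n(\chi)=\psi_n(-\chi)$. The symmetries $\Pi$ and ${\cal J}$ imply that $\psi_{1-n}=-\psi_n$ and that the component $d_n$ is $i^{2-n}\tilde\psi_n$. Then $\alpha=\beta=h/2\chi$, where
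\begin{equation}
h=1+f=\psi_1\tilde\psi_1+\sum_{n\ge1}(-1)^{n-1}(\psi_n\tilde\psi_{n+1}+\tilde\psi_n\psi_{n+1})
\label{h}
\end{equation}
is even in $\chi$. Equation (\ref{U}) becomes $(\partial_\chi-1/2\chi+E_n)\psi_n=h(\psi_{n-1}+\psi_{n+1})/2\chi$. We write $a=\psi_1$ and $b=\psi_2$, and denote the coefficient of $\chi^{-k}$ by the subscript $k$. Starting from $a_0=1$ and $\psi_{n,0}=0$ for $n\ge2$, we obtain
\begin{eqnarray}
E_n\psi_{n,k+1}&=&(k+\tfrac12)\psi_{n,k}+\tfrac12[h(\psi_{n-1}+\psi_{n+1})]_k,\qquad n\ge2,\label{rec}\\
2k\,a_k&=&[fa-hb]_k .\label{reca}
\end{eqnarray}
Only the levels $n\le k+1$ contribute at order $k$. For even $k$, Eqs.~(\ref{h}) and (\ref{reca}) are solved together for $a_k$ and $f_k$. With $e=\sum_{n\ge3}\psi_n$, the first coefficients are as follows (decimals are rounded):
\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
a_k&-1/8&13/128&-887/9216&0.1228& \\
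f_k&0&9/16&0&233/144&0\\
b_k&1/4&5/32&563/1536&2479/4096&1.8279\\
\psi_{3,k}&0&1/48&25/1152&0.0550&0.0991\\
e_k&0&1/48&13/576&0.0562&0.102
\end{array}
\]

We prove by induction on $m\ge5$ that
\begin{eqnarray}
&&(k-\tfrac34)b_{k-1}\le2b_k\le(k+2)b_{k-1},\quad \psi_{n,k}\ge0\ \ (n\ge3),\quad e_k\le b_k/7\qquad(2\le k\le m),\label{indA}\\
&&0\le f_k\le3.6\,b_k,\quad |a_k|\le b_k/2\ \ (k\ {\rm odd}),\quad |a_k|\le2b_k/3\ \ (k\ {\rm even})\qquad(1\le k<m).\label{indB}
\end{eqnarray}
The table verifies the case $m=5$. Assume the case $m$, and put $\mu_k=b_kb_{m-k}/b_m$. By Eq.~(\ref{indA}),
\[
\mu_1\le\frac{1}{2(m-3/4)},\qquad \mu_2\le\frac{5}{8(m-3/4)(m-7/4)},\qquad
\frac{\mu_k}{\mu_{k-1}}\le\frac{k+2}{m-k+1/4}.
\]
For $3\le k\le m/2$ the last ratio exceeds one only at the center. There it is less than $2$ for even $m$, which has one central term, and less than $3/2$ for odd $m$, which has two. Hence $\sum\mu_k\le2\mu_1+(m-2)\mu_2\le13/(8m-6)$. For $m=5$ we use instead $2\mu_1+2\mu_2\le72/221$. In all cases
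\begin{equation}
\sum_{k=1}^{m-1}b_kb_{m-k}\le b_m/3 .
\label{conv}
\end{equation}
Put $T_m=[h(a+\psi_3)]_m$. In the next two paragraphs all coefficients of order $m$ are measured in units of $b_m$.

If $m$ is odd, then $f_m=0$, and a product with $f$ involves exactly half of the sum (\ref{conv}). Thus $[fb]_m\le0.6$ and $|[fa]_m|\le0.3$. Equation (\ref{reca}) gives $|a_m|\le0.19$, and so $-0.49\le T_m\le0.49+1.6/7$.

If $m$ is even, then $[fb]_m\le1.2$ and $|[f(a-1)]_m|\le0.8$. Equations (\ref{h}) and (\ref{reca}) give
\[
|f_m-2a_m-2|\le\tfrac13\left(\tfrac49+\tfrac43+\tfrac27\right)<0.7,\qquad |2ma_m-f_m+1|\le2 .
\]
Since $m\ge6$, it follows that $0.8\le f_m\le3.44$ and $|a_m|\le0.37$. Also $0\le[h\psi_3]_m\le2.2/7$, and so $-0.37\le T_m\le4.93$.

In both cases Eq.~(\ref{indB}) holds for $k=m$, and $-b_m/2\le T_m\le5b_m$. The relation $2b_{m+1}=(m+\frac12)b_m+T_m/2$ then gives the required bounds on $b_{m+1}$. For $n\ge3$, every term of Eq.~(\ref{rec}) is nonnegative. Summing over these $n$,
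\[
6e_{m+1}\le(m+\tfrac12)e_m+\tfrac12[h(b+2e)]_m\le\frac{m+10.4}{7}\,b_m\le\frac{3(m+1/4)}{7}\,b_m\le\frac67\,b_{m+1}.
\]
This completes the induction.

Equation (\ref{late}) now proves the formula (\ref{sigma}) for $\Theta$. By the first inequality of Eq.~(\ref{indA}), $2^kb_k/(k-1)!$ grows at least as fast as a constant times $k^{1/4}$. By Eq.~(\ref{late}), this is impossible if $\Theta=0$. Hence $\Theta>0$.

The sixth step concerns the long dark interval between pulses. We return to real time and to physical states, $d_n=c_n^*$. Let $\Psi_s(x)$ and $\Psi_u(y)$ be the stable and unstable manifolds of $|0\rangle$, parametrized by $x=c_{-1}$ and $y=c_1$. Near $|0\rangle$ we use the coordinates
\begin{equation}
v=\Psi(x,y,\zeta)=\Psi_s(x)+\Psi_u(y)-|0\rangle+\zeta,
\label{chart}
\end{equation}
where $\zeta$ has no components in the levels $\pm1$. We denote by $\zeta_+$ its part in the levels $n\ge2$, and put $\nu=|x|+|y|+\|\zeta\|$. On the two manifolds, $|x|$ and $|y|$ change at the relative rates $-\lambda+O(|x|^2)$ and $\lambda+O(|y|^2)$. The two values of $\lambda$ are equal by time reversal, and $\lambda=1+O(G^2)$ by (a).

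In these coordinates the motion consists of the flows on the two manifolds, the free evolution of $\zeta$, and the coupling
\[
g=(\Psi')^{-1}[H(\Psi)-H(\Psi_s)-H(\Psi_u)].
\]
The large operator $G^{-1}L$ has cancelled from $g$ because it is linear. The coupling vanishes when $\zeta=0$ and $xy=0$. By (b), its derivative with respect to $\zeta$ vanishes at the origin. Thus $g=O(|xy|+\nu\|\zeta\|)$. The same vanishing properties hold for the truncated equation and for $H=N_3$. Hence $g$ differs from the couplings of these two systems by the same bound multiplied by $G^2$ and by $G$, respectively.

In both comparison systems, $x$, $y$ and $\zeta_+$ are simply the amplitudes of their levels. For $H=N_3$ the components of $g$ along them are $O(\nu|x|)$, $O(\nu|y|)$ and $O(\nu\|\zeta_+\|)$. At $\zeta=0$, the component along $\zeta$ depends only on $|x|^2$ and $|y|^2$, and so is $O(|xy|^2)$. By (a), $N_5$ does not drive $\zeta_+$ when $\zeta=0$. For the full equation we conclude that
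\begin{eqnarray}
\left|\frac{d|y|}{du}-\lambda|y|\right|&\le&C\nu|y|+CG\nu\|\zeta\|,\label{iy}\\
\frac{d|x|}{du}+\lambda|x|&\le&C\nu|x|+CG\nu\|\zeta\|,\label{ix}\\
\|g_\zeta\|&\le&C\nu\|\zeta\|+C(G+|xy|)|xy|,\label{iz}\\
\|g_{\zeta_+}\|&\le&C\nu\|\zeta_+\|+CG\nu\|\zeta\|+CG^2|xy|.\label{ip}
\end{eqnarray}

Fix a small $\gamma>0$ and any $M\ge1$. In what follows $C$ is independent of both, whereas $C'$ may depend on them. Suppose that at $u=0$
\[
0<|x|\le2\gamma,\qquad 0<|y|<\gamma,\qquad |xy|=\epsilon,\qquad \|\zeta\|\le M\epsilon,
\]
and let $G$ and $\epsilon$ tend to zero. We claim that $\nu\le C\gamma$ until $|y|$ reaches $\gamma$, and that this happens at a time $T$ for which
\begin{eqnarray}
&&\lambda T=\ln(\gamma/|y(0)|)+O(\gamma)+o(1),\qquad |x(T)|+\|\zeta(T)\|\le C'\epsilon(1+GT),\label{pass1}\\
&&\|\zeta_+(T)-e^{TL/G}\zeta_+(0)\|\le C\gamma\|\zeta_+(0)\|+C'G\epsilon(1+GT).\label{pass2}
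\end{eqnarray}

To prove this, put $x_*=|x(0)|e^{-\lambda u}$, $y_*=|y(0)|e^{\lambda u}$ and $\omega=1+Gu$, so that $x_*y_*=\epsilon$. Consider an initial interval on which $|y|\le\gamma$ and
\begin{equation}
y_*/2\le|y|\le2y_*,\qquad |x|\le2x_*(1+\omega y_*),\qquad \|\zeta\|\le M'\epsilon\omega,
\label{boot}
\end{equation}
where $M'>M$ is chosen below. On this interval $u\le C\ln(1/\epsilon)$, and both $\nu$ and $\int\nu\,du$ are at most $C\gamma+o(1)$. Since $\int\omega x_*du\le C$, Eq.~(\ref{iy}) gives
\[
|\ln(|y|/y_*)|\le C\gamma+CGM'+o(1).
\]
Since $\|\zeta\|/x_*\le M'\omega y_*$, Eq.~(\ref{ix}) gives
\[
|x|\le\tfrac32x_*(1+CGM'\omega y_*).
\]
Finally $|xy|\le4\epsilon(1+\omega y_*)$, so that $G\int|xy|du\le C\epsilon\omega$ and $\int|xy|^2du=o(\epsilon)$. Equation (\ref{iz}) then gives $\|\zeta\|\le\frac32(M+C)\epsilon\omega$. With $M'=2(M+C)$, all the bounds (\ref{boot}) are strictly improved, so they hold until $|y|=\gamma$. This proves Eq.~(\ref{pass1}). Integrating Eq.~(\ref{ip}) with the same bounds proves Eq.~(\ref{pass2}).

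The last step is to join the dark intervals and the pulses. The initial state of Eq.~(\ref{SR}) has $c_{\pm1}=\pm\eta+O(\eta^3)$ and $c_2=\eta^2/2+O(\eta^4)$. The map from $c$ to $(x,y,\zeta)$ is within $O(G)$ of its form at $G=0$, together with its derivatives. By rotation symmetry, its linear part at $|0\rangle$ does not mix different values of $|n|$. Thus initially
\[
|x|,|y|=\eta[1+o(1)],\qquad \|\zeta\|=O(\eta^2),\qquad \zeta_2=\eta^2[\tfrac12+o(1)].
\]
Suppose that $\eta^2/\sigma\to0$. By Eq.~(\ref{pass1}), when $|y|=\gamma$ the distance from the unstable manifold is $O(\eta^2[1+G\ln(1/\eta)])$. This is $o(\sigma)$, because $G\ln(1/\sigma)$ is bounded. After a rotation and a time translation, the solution therefore satisfies
\begin{equation}
\|v-v^-\|=O(\sigma),\qquad \|(v-v^-)_{n\ge2}\|=o(\sigma)
\label{hyp}
\end{equation}
at a time $u=\ln\gamma+O(\gamma)+o(1)$. We show that Eq.~(\ref{hyp}) reproduces itself one level further.

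On bounded intervals of $u$, each difference $\xi=v-v^\pm$ obeys
\[
\frac{d\xi}{du}=[G^{-1}L+N_3'(z)+o(1)]\xi .
\]
Hence $\xi$ remains $O(\sigma)$, while $z_0|\xi_2|$ and $\|\xi_{n\ge3}\|$ are constant up to $o(\sigma)$. We apply this to $v-v^-$ until $u=0$. There we change to $v-v^+$ by means of Eq.~(\ref{splitting}), and obtain
\[
z_0|\xi_2|=\sigma[1+o(1)],\qquad \|\xi_{n\ge3}\|=o(\sigma).
\]
We continue until $v^+$, which lies on the stable manifold of level $1$, has $|c_0|=\gamma$. This happens at $u=-\ln\gamma+O(\gamma)+o(1)$. We now shift the levels by one and rotate, so that the limit of $v^+$ becomes $|0\rangle$. In the coordinates (\ref{chart}) the solution has
\[
|x|=\gamma+O(\sigma),\qquad |y|=\frac\sigma\gamma[1+o(1)],\qquad \|\zeta\|=O(\sigma),\qquad \|\zeta_+\|=o(\sigma).
\]
The sixth step applies with $\epsilon=\sigma[1+o(1)]$. Here $GT$ is bounded and $\lambda T=T+O(G)$. At the end of the dark interval, $v-\Psi_u(y)=\Psi_s(x)-|0\rangle+\zeta$, and its part in the levels $n\ge2$ is $\zeta_++O(G^2|x|)$. Equations (\ref{pass1}) and (\ref{pass2}) therefore give Eq.~(\ref{hyp}) again. The argument can be repeated any fixed number of times.

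The centers of consecutive pulses are separated, in the variable $u$, by
\[
2\ln(1/\gamma)+\ln(\gamma^2/\sigma)+O(\gamma)+o(1)=\ln(1/\sigma)+O(\gamma)+o(1).
\]
The original amplitudes differ from $v$ by $O(G)$, so the centers are within $o(1)$ of the times $Gt_j$. During a pulse the state is within $o(1)$ of $z$, up to a shift and a rotation. During a dark interval it is within $O(\gamma)$ of a single level. Letting first $G\to0$ and then $\gamma\to0$ proves Eqs.~(\ref{period}) and (\ref{shape}).

Suppose instead that $\eta^2/\sigma\to\infty$. Then $GT$ is bounded already in the first dark interval. By Eqs.~(\ref{pass1}) and (\ref{pass2}), this interval ends with $\|v-v^-\|=O(\eta^2)$ and $z_0|\xi_2|=(\eta^2/2)[1+O(\gamma)+o(1)]$. The contribution (\ref{splitting}) is now negligible. The same calculation, with $\eta^2/2$ in place of $\sigma$, gives Eq.~(\ref{strong}). This completes the proof.

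We add two estimates that are not part of the theorem. First, the terms $k=1,3,5$ of the sequence defining $\Theta$ in Eq.~(\ref{sigma}) are $3.14$, $3.07$ and $3.06$, which suggests $\Theta\approx3.1$. For the values $\rho=2$, $\kappa=10$ and $A(0)=10^{-5}$ used in Ref.~\cite{PGB}, one has $G=0.2$, $\eta^2=10^{-12}$ and $\sigma\approx2\times10^{-6}$. That example thus lies far on the self-seeded side of the threshold, and Eq.~(\ref{main}) gives $\Delta\tau\approx130$. We have not bounded the corrections at this value of $G$, nor those due to the finite value $K=20$.

Second, the field has been treated classically, as in Ref.~\cite{PGB}. For $N$ atoms, spontaneous scattering supplies a seed of amplitude about $N^{-1/2}$. The comparison proposed in Ref.~\cite{Zobay} should therefore be governed by $N\sigma^2$. We expect self-seeding to dominate when this number is large, which for $N=10^6$ requires $G$ above about $0.35$, and noise to dominate when it is small.

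In conclusion, we have proved that the superradiant quantum CARL equations produce a sequence of $\pi$ hyperbolic secant pulses, each of which moves the condensate by one recoil momentum. The Maxwell-Bloch equations give the shape of each pulse. The spacing is set by an exponentially small transfer to the next level, which those equations omit. Measured in recoil times, a pulse lasts about $1/G$, while the period is about $\pi/G^2$ and is independent of a sufficiently weak input field.

\end{document}
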